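\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\par\medskip}
\newcommand{\done}[1]{\hspace*{\fill}$\blacksquare_{\ref{#1}}$}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{TRANSFERRING SATURATION\\ WITH DEFINABLE TYPES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldwin, Grossberg and Shelah characterized the theories without the finite cover property by the transfer of saturation from an expansion to its reduct. We give a short proof of their theorem, for languages of any cardinality. One argument covers both the superstable and the strictly stable case. It uses definability of types in place of the theory of indiscernible sets, and the converse needs no good ultrafilters. We also reprove their characterizations of stability and of superstability without the finite cover property.
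\end{abstract}

\section{Introduction}

In a well chosen expansion of a theory, a little saturation may force the reduct to be highly saturated. Baldwin, Grossberg and Shelah \cite{BGS} measured this effect as follows.

\begin{definition}
We call saturation \underline{$(\mu,\lambda)$-transferable in $T$} when some consistent theory $T_1\supseteq T$ with $|T_1|=|T|$ has this property: each $\mu$-saturated model of $T_1$ with at least $\lambda$ elements has a $\lambda$-saturated reduct to the language of $T$.
\end{definition}

Their main result, Theorem~\ref{main} below, uses this notion to characterize the finite cover property (f.c.p.) of Keisler \cite{Ke}. In one direction their proof combines Keisler's results on ultrapowers with Kunen's theorem on the existence of good ultrafilters \cite{Ku}. In the other it uses two theorems from \cite{Sh}: II.4.6, on extending finite sets of $\Delta$-indiscernibles, and the saturation criterion III.3.10. Superstable theories need a second construction involving strong types, and the authors report that they could not unify the two cases.

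The proof given here uses none of these results and has no division into cases. The idea is to ask directly for a sequence, indexed by the whole model, which converges to a given type. A definition of the type lets us make this request with fewer than $\kappa(T)$ parameters. To see that it can be granted, we need only construct such sequences in countable models, for finitely many formulas at a time, and that is an easy induction.

Throughout, $T$ is a complete theory with infinite models in a language $L$, and $|T|=|L|+\aleph_0$. Letters such as $y,z,b,c$ may denote finite tuples, and $b\in A$ means that the entries of $b$ lie in $A$. Citations beginning with a Roman numeral refer to \cite{Sh}.

\begin{definition}\label{fcp}
$T$ is \underline{without the f.c.p.} when each formula $\theta(x,y)$ has a bound $k<\omega$ in the following sense: a set of instances $\theta(x,b)$, with parameters in a model of $T$, is consistent whenever its subsets of size at most $k$ are.
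\end{definition}

Allowing negated instances, as in \cite{BGS}, gives the same notion: consider the formula $\theta(x,y)\leftrightarrow v=w$ with parameters $y,v,w$.

A \emph{ladder} of length $n$ for $\psi(x,y)$ consists of tuples $a_r,b_s$ $(r,s<n)$ in a model of $T$ such that $\psi(a_r,b_s)$ holds exactly when $s<r$. Recall (II.2) that $T$ is stable if and only if no formula has ladders of every finite length. For stable $T$, let $n_\psi$ be the least $n$ for which $\psi$ has no ladder of length $n$. For a formula $\psi(x,y,z)$ we compute $n_\psi$ with $yz$ as the second tuple. Dummy variables do not affect $n_\psi$, and we add them whenever finitely many formulas are to have the same variables.

A theory without the f.c.p.\ is stable (II.4.2). Indeed, a ladder of length $n\geq 2$ gives $n-1$ instances of a single formula,
\[
\psi(x,b_0)\wedge\neg\psi(x,b_{n-1})\wedge\bigl(\psi(x,b_s)\to\psi(x,b_{s+1})\bigr)\qquad(s<n-1),
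\]
which are jointly inconsistent, although $a_{s+1}$ satisfies all but the $s$th.

The only other stability theory needed for the main theorem is the local character of forking, together with the description of nonforking over a model (see III.3 and \cite[Chapter 8]{TZ}).

\begin{fact}\label{def}
Let $T$ be stable. Then $\aleph_0\leq\kappa(T)\leq|T|^+$. If $M\models T$ and $p\in S(M)$, there is $B\subseteq M$ with $|B|<\kappa(T)$ over which $p$ does not fork. If moreover $B\subseteq M_0\preceq M$, then $p$ is definable over $M_0$. That is, for each $\phi(x,y)$ there are a formula $d_\phi(y,z_\phi)$ and $c_\phi\in M_0$ such that, for all $b\in M$,
\[
\phi(x,b)\in p\iff M\models d_\phi(b,c_\phi).
\]
\end{fact}

\section{The transfer theorems}

As in \cite{BGS}, let $\kappa'(T)$ be $\kappa(T)$ for stable $T$, and $|T|^+$ for unstable $T$.

\begin{theorem}[{\cite[Theorem 2.2]{BGS}}]\label{main}
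These three conditions on $T$ are equivalent.
\begin{enumerate}
\item $T$ is without the f.c.p.
\item Saturation is $(\kappa'(T),\lambda)$-transferable in $T$ whenever $\lambda\geq|T|^+$.
\item Saturation is $(\kappa'(T),\lambda)$-transferable in $T$ for at least one $\lambda>2^{|T|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) is a special case of (2).

\medskip\noindent\emph{(3) implies (1).}
Put $\tau=|T|$ and suppose that $\theta(x,y)$ has no bound. Given $\lambda$ and a consistent $T_1\supseteq T$ of size $\tau$, we find a $\tau^+$-saturated model of $T_1$, of size at least $\lambda$, whose reduct is not $(2^\tau)^+$-saturated. This refutes (3), since $\kappa'(T)\leq\tau^+$.

Take $N\models T_1$ with $|N|\geq\lambda$. For each $n$ there is a finite set $Q_n$ of more than $n$ tuples such that $\{\theta(x,b):b\in Q_n\}$ is a minimal inconsistent set. As $T$ is complete, we may choose $Q_n$ in $N$. Let $(N_0,P_0)$ be a nonprincipal ultraproduct of the structures $(N,Q_n)$, $n<\omega$. Then $\aleph_0\leq|P_0|\leq2^{\aleph_0}$, and with $P$ naming the new relation, $(N_0,P_0)$ satisfies
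\begin{equation}\tag{$*$}
\neg\exists x\,(\forall y\in P)\,\theta(x,y),\qquad
(\forall y'\in P)\,\exists x\,(\forall y\in P\setminus\{y'\})\,\theta(x,y).
\end{equation}

Let $D$ be an ultrafilter on the set of finite subsets $s$ of $\tau$ which contains $\{s:\beta\in s\}$ for every $\beta<\tau$. Form an elementary chain $(N_\alpha,P_\alpha)$, $\alpha\leq\tau^+$, by taking the ultrapower modulo $D$ at successor steps and unions at limits. Since $(2^\tau)^\tau=2^\tau\geq\tau^+$, induction gives $|P_\alpha|\leq2^\tau$ for all $\alpha\leq\tau^+$.

Any type $\{\sigma_\beta:\beta<\tau\}$ over $N_\alpha$ is realized in $N_{\alpha+1}$: at coordinate $s$, choose a solution of $\bigwedge_{\beta\in s}\sigma_\beta$. Hence $N_{\tau^+}$ is $\tau^+$-saturated. But $P_{\tau^+}$ is infinite, so by $(*)$ the set $\{\theta(x,b):b\in P_{\tau^+}\}$ is finitely satisfiable in $N_{\tau^+}$ and is not realized there. It is an $L$-type with at most $2^\tau$ parameters.

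\medskip\noindent\emph{(1) implies (2).}
Assume that $T$ is without the f.c.p. Then $T$ is stable and $\kappa'(T)=\kappa(T)$. In the rest of this proof $x,u,t$ are single variables.

\begin{lemma}\label{seq}
Let $N$ be a model of a stable theory, $\Delta$ a finite set of formulas $\psi(x,y,z)$, and $c\in N$. Suppose that $\{\psi(x,b,c):\psi\in\Delta,\ b\in N\}$ is finitely satisfiable in $N$. Then there are $a_i\in N$ $(i<\omega)$ such that, for all $\psi\in\Delta$ and $b\in N$, the formula $\psi(a_i,b,c)$ fails for fewer than $n_\psi$ indices $i$.
\end{lemma}

\begin{proof}
We choose the $a_i$ along with finite sets of tuples $B_0\subseteq B_1\subseteq\cdots$. At stage $i$, the truth values of the formulas $\psi(a_j,b,c)$, for $\psi\in\Delta$ and $j<i$, form only finitely many patterns as $b$ varies in $N$. Let $B_i$ include the earlier sets and a representative $b$ of each pattern. Then choose $a_i$ satisfying $\psi(x,b,c)$ for all $\psi\in\Delta$ and $b\in B_i$.

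Suppose that $\psi(a_i,b,c)$ fails at indices $i_0<\dots<i_{n-1}$. For $s<n$ take $b_s\in B_{i_s+1}$ with the same pattern as $b$ on $a_0,\dots,a_{i_s}$. If $r\leq s$, then $\psi(a_{i_r},b_s,c)$ fails, because $\psi(a_{i_r},b,c)$ does. If $r>s$, then it holds, because $b_s\in B_{i_r}$. This is a ladder of length $n$, so $n<n_\psi$. \done{seq}
\end{proof}

We build the conclusion of the lemma into $T_1$. Add to $L$ a binary relation symbol $<$ and a binary function symbol $F$, obtaining $L_1$. For a finite set $\Delta$ of $L$-formulas $\psi(x,y,z)$, let $k$ be a bound for $\theta=\bigwedge\Delta$ as in Definition~\ref{fcp}, and define
\begin{align*}
\Con_\Delta(z)&:\quad\forall y_1\dots\forall y_k\,\exists x\,\textstyle\bigwedge_{j=1}^k\theta(x,y_j,z),\\
\Lim_\psi(u,z)&:\quad\forall y\ \exists^{<n_\psi}t\ \neg\psi(F(u,t),y,z).
\end{align*}
By the choice of $k$, the formula $\Con_\Delta(c)$ expresses the finite satisfiability assumed in Lemma~\ref{seq}. Let $T_1$ be $T$ together with two groups of axioms.
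\begin{enumerate}
\item[(a)] The relation $<$ is a linear order, and every nonempty set that is $L$-definable with parameters has a least element.
\item[(b)] For each $\Delta$ as above,
$\ \forall z\,\bigl(\Con_\Delta(z)\to\exists u\,\bigwedge_{\psi\in\Delta}\Lim_\psi(u,z)\bigr)$.
\end{enumerate}
Clearly $|T_1|=|T|$.

We check consistency by compactness. A finite part of $T_1$ involves only a finite sublanguage $L_0$ of $L$. Take a countable elementary substructure $N$ of the $L_0$-reduct of a model of $T$, and identify its universe with $\omega$. The numbers $k$ and $n_\psi$ attached to $L_0$-formulas keep their properties in $N$. The usual order on $\omega$ satisfies (a). There are only countably many pairs $(\Delta,c)$ with $\Delta$ in $L_0$ and $N\models\Con_\Delta(c)$. Assign a different $u\in\omega$ to each pair, and let $F(u,\cdot)$ be the sequence which Lemma~\ref{seq} provides for it. Define $F$ arbitrarily elsewhere. Then the required instances of (b) hold.

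It remains to prove the next claim. It yields (2), because $|A|<\lambda$ and $|T|^+\leq\lambda\leq|M|$ imply $|A|+|T|<|M|$.

\begin{claim}\label{sat}
Let $M$ be the $L$-reduct of a $\kappa(T)$-saturated model $M_1$ of $T_1$. If $A\subseteq M$ and $|A|+|T|<|M|$, then $M$ realizes every $1$-type over $A$.
\end{claim}

\begin{proof}
Extend the given type to $p\in S(M)$, and take $B$ as in Fact~\ref{def}. Let $M_0$ be the definable closure of $B$ in $M_1$. By (a) and the Tarski--Vaught test, $M_0\preceq M$. So $p$ has definitions $d_\phi(y,c_\phi)$ with $c_\phi\in M_0$. Put
\[
\psi_\phi(x,y,z_\phi):\quad\phi(x,y)\leftrightarrow d_\phi(y,z_\phi).
\]
Then $\psi_\phi(x,b,c_\phi)\in p$ for every $b\in M$. Consider
\[
q(u)=\{\Lim_{\psi_\phi}(u,c_\phi):\phi(x,y)\text{ an $L$-formula}\}.
\]
Let $\Delta$ consist of finitely many $\psi_\phi$, with the tuples $z_\phi$ taken disjoint, and let $c$ be the concatenation of their parameters. Since $p$ is consistent, $\Con_\Delta(c)$ holds. Thus (b) shows that $q$ is finitely satisfiable. Each $c_\phi$ is $L_1$-definable over $B$, so $q$ is equivalent to a type over $B$. As $|B|<\kappa(T)$, some $e\in M_1$ realizes $q$.

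For each $\phi$ and each $b\in A$, discard the finitely many $t\in M$ for which $\psi_\phi(F(e,t),b,c_\phi)$ fails. At most $|A|+|T|$ elements are discarded, so some $t$ remains. For this $t$, all $\phi$ and all $b\in A$,
\[
M\models\phi(F(e,t),b)\iff M\models d_\phi(b,c_\phi)\iff\phi(x,b)\in p.
\]
Hence $F(e,t)$ realizes $p\rest A$. \done{sat}
\end{proof}

This completes the proof of the theorem. \done{main}
\end{proof}

The theory $T_1$ is independent of $\lambda$ and has just two new symbols, whether or not $T$ is superstable. They can be merged into one function $G$, with $G(u,t,t)=F(u,t)$ and $G(u,s,t)=\min(s,t)$ for $s\neq t$.

\medskip
We turn to the other two theorems of \cite{BGS}. For these we also use Shelah's description of $\kappa(T)$ by trees (see III.7). It serves as the definition in \cite[\S0]{Sh363}, where $\kappa(T)=\infty$ for unstable $T$.

\begin{fact}\label{tree}
Let $\kappa$ be an infinite regular cardinal, and suppose that $T$ is unstable or $\kappa<\kappa(T)$. There are formulas $\phi_\alpha(x,y_\alpha)$, $\alpha<\kappa$, such that for every cardinal $\chi$ some model of $T$ contains tuples $a_\eta$ $(\eta\in{}^{\leq\kappa}\chi)$ with
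\[
\models\phi_\alpha\bigl(a_\eta,a_{(\eta\rest\alpha)^\frown i}\bigr)\iff i=\eta(\alpha)
\qquad(\eta\in{}^\kappa\chi,\ \alpha<\kappa,\ i<\chi).
\]
\end{fact}

The next lemma replaces both the many-models theorem VIII.3.5 and the ultralimit theorem VI.6.2, which are quoted in \cite{BGS}.

\begin{lemma}\label{omit}
If $T$ and $\kappa$ are as in Fact~\ref{tree} and $\lambda>\kappa$, then saturation is not $(\kappa,\lambda)$-transferable in $T$.
\end{lemma}

\begin{proof}
Given $T_1$, put $\rho=2^{\lambda+|T_1|}$ and $\chi=(2^\rho)^+$. Since $T$ is complete, compactness gives a $\kappa$-saturated $N\models T_1$ containing the tree for $\chi$. As $\rho^\kappa=\rho\geq2^{\kappa+|T_1|}$, any $\rho$ elements of $N$ lie in a $\kappa$-saturated elementary submodel of size $\rho$.

We choose $M_\alpha$, $b_\alpha$, $b'_\alpha$ and $\eta(\alpha)$ by induction on $\alpha<\kappa$. Let $M_\alpha$ be such a submodel containing all earlier $M_\beta,b_\beta,b'_\beta$. There are at most $2^\rho$ types over $M_\alpha$. So for some $i\neq j$ the tuples $b_\alpha=a_{(\eta\rest\alpha)^\frown i}$ and $b'_\alpha=a_{(\eta\rest\alpha)^\frown j}$ have the same type over $M_\alpha$. Set $\eta(\alpha)=i$.

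The union $M$ of the chain has size $\rho\geq\lambda$, and it is $\kappa$-saturated because $\kappa$ is regular. The $L$-type
\[
\{\phi_\alpha(x,b_\alpha)\wedge\neg\phi_\alpha(x,b'_\alpha):\alpha<\kappa\}
\]
has its parameters in $M$ and is realized in $N$ by $a_\eta$. Its $\alpha$th formula has no solution in $M_\alpha$, so $M$ omits it. Thus $M\rest L$ is not $\kappa^+$-saturated. \done{omit}
\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{BGS}}]\label{ss}
Let $\lambda>2^{|T|}$. Saturation is $(\aleph_0,\lambda)$-transferable in $T$ exactly when $T$ is superstable and without the f.c.p.
\end{theorem}

\begin{proof}
A stable theory is superstable exactly when $\kappa(T)=\aleph_0$, so Theorem~\ref{main} gives the transfer. Conversely, $(\aleph_0,\lambda)$-transferability implies condition (3) of that theorem, so $T$ is without the f.c.p. Lemma~\ref{omit} with $\kappa=\aleph_0$ then gives $\kappa(T)=\aleph_0$. \done{ss}
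\end{proof}

More generally, suppose that $T$ is without the f.c.p., that $\lambda>2^{|T|}$, and that $\kappa(T)$ is not the successor of a singular cardinal. For every infinite $\mu<\kappa(T)$ there is then a regular $\kappa$ with $\mu\leq\kappa<\kappa(T)$. So Theorem~\ref{main} and Lemma~\ref{omit} identify $\kappa(T)$ as the least infinite $\mu$ for which saturation is $(\mu,\lambda)$-transferable. This is noted in \cite{BGS} under the GCH, which is therefore not needed.

\begin{theorem}[{\cite[Theorem 2.6]{BGS}}]\label{stable}
If $2^\mu>\mu^+$ for some $\mu\geq|T|$, then these conditions are equivalent.
\begin{enumerate}
\item $T$ is stable.
\item Saturation is $(\mu^+,2^\mu)$-transferable in $T$ whenever $\mu\geq|T|$.
\item Saturation is $(\mu^+,\mu^{++})$-transferable in $T$ for at least one $\mu\geq|T|$.
\end{enumerate}
\end{theorem}

Lemma~\ref{omit} with $\kappa=\mu^+$ shows that (3) implies (1). For a $\mu$ with $2^\mu>\mu^+$ it also shows that (2) implies (1). The following lemma shows that (1) implies (2) and, using such a $\mu$, that (1) implies (3).

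\begin{lemma}\label{up}
A stable $T$ has an expansion $T_1$ with $|T_1|=|T|$ such that, for all $\mu\geq|T|$, every $\mu^+$-saturated $M_1\models T_1$ has a $2^\mu$-saturated $L$-reduct $M$.
\end{lemma}

\begin{proof}
As in \cite{BGS}, add a binary relation $E$, write $[u]=\{x:E(x,u)\}$, and let $T_1$ say that every finite set has the form $[u]$. Any model of $T$ has such an expansion.

First, an infinite set $[e]$ in $M_1$ has at least $2^\mu$ elements. By saturation there are $w_\alpha$ $(\alpha<\mu)$ such that the sets $[w_\alpha]\cap[e]$ form an independent family of subsets of $[e]$: the requirements on $m$ of them can be met using $2^m$ points of $[e]$. By saturation again, each subset of $\mu$ equals $\{\alpha:a\in[w_\alpha]\}$ for some $a\in[e]$.

Now let $p\in S(M)$ be a $1$-type and let $A\subseteq M$ have size less than $2^\mu$. To realize $p\rest A$, we may assume that $p$ is not realized in $M$. Choose definitions for $p$ and form $\psi_\phi$ as in Claim~\ref{sat}. Let $q(u)$ say that $[u]$ is infinite and that, for each $\phi$,
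\[
\forall y\ \exists^{<n_{\psi_\phi}}x\ \bigl(E(x,u)\wedge\neg\psi_\phi(x,y,c_\phi)\bigr).
\]
Apply Lemma~\ref{seq} in $M$ to finitely many $\psi_\phi$, including the one for the formula $x=y$. That one is equivalent to $x\neq y$, so the resulting sequence has infinite range. Codes for large finite subsets of this range show that $q$ is finitely satisfiable. Since $q$ has at most $|T|$ parameters, some $e$ realizes it. At most $|A|+|T|<2^\mu$ elements of $[e]$ violate some $\psi_\phi(x,b,c_\phi)$ with $b\in A$, and every other element of $[e]$ realizes $p\rest A$. \done{up}
\end{proof}

Several of the ideas used above come from earlier work. Coding a family of long sequences by a binary function, and selecting one by saturation, is the device of \cite{BGS}. The count that ends Claim~\ref{sat} occurs in Lemma 2.7 of that paper and in Shelah's proof of III.3.10. Axioms (a) play the role of the Skolem functions for finite equivalence relations which \cite{BGS} takes from Casanovas \cite{Ca}. Lemma~\ref{seq} is a local form of the convergence of a Morley sequence to its type, proved by the ladder construction familiar from proofs of definability of types (compare \cite{Pi}). The observation that, without the f.c.p., consistency of a defining scheme is a first order condition on its parameters is familiar from Poizat's theory of pairs \cite{Po}. The type omitted in the proof that (3) implies (1) in Theorem~\ref{main} is Keisler's \cite{Ke}, and iterated ultrapowers are used in VI.6. The type omitted in Lemma~\ref{omit} appears in Shelah's work on resplendent models \cite[\S1]{Sh363}.

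The closest later work concerns the interpretability orders. Malliaris and Shelah \cite[\S2]{MS} apply Theorems~\ref{main} and~\ref{ss}, quoting them from \cite{BGS}. Ulrich \cite{Ul} determines the saturation of models of countable stable theories inside nonstandard models of set theory, again by means of indiscernible sets and their averages. What is different here is that the axioms of $T_1$ speak of convergence to a definition. No set of indiscernibles has to be named, extended, or compared with another. This is why $\kappa(T)$-saturation suffices in every case, including $\kappa(T)=\aleph_0$.

\end{document}
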